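\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\ri}{{\rm i}}
\newcommand{\reg}{{\rm reg}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
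\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Elliptic Dunkl operators on semihomogeneous bundles]
{On elliptic Dunkl operators for semihomogeneous bundles and their monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Elliptic Dunkl operators go back to Buchstaber, Felder and Veselov
\cite{BFV}, who treated Weyl groups. Etingof and Ma \cite{EM} constructed
them for an arbitrary finite group $W$ acting on a complex torus $X$,
starting from a flat line bundle with trivial stabilizer. They proved that
the operators commute, and that their monodromy is a $|W|$-dimensional
representation of the orbifold Hecke algebra $\cH_\tau(X,W)$ of \cite{E}.
The parameters obtained in this way satisfy $\sum_m\tau_{H,m}=0$, the analog
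of the condition $q=1$ for the double affine Hecke algebra (DAHA). The
purpose of this paper is to remove the restrictions on the bundle and on
$\tau$, and to determine which representations arise.

We define Dunkl operators, for all $\tau$, on equivariant semihomogeneous
vector bundles of any rank and slope, with no condition on stabilizers. The
commutativity theorem then becomes a criterion: the operators are
holomorphic and commute if and only if certain constant matrices satisfy the
relations of a rational Cherednik algebra of the stabilizer (Theorem
\ref{commu}). Our main result is that monodromy is an \emph{equivalence}
from a direct sum of module categories of these Cherednik algebras to the
category of \emph{all} finite dimensional representations of
$\cH_\tau(X,W)$ (Theorem \ref{main}). It holds for every $X$ and $W$,
provided that the ratios $e^{\tau_{H,m}-\tau_{H,m'}}$ generate a torsion
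free group. For a DAHA with equal parameters, this allows every $q$, and
every $t$ which is not a nontrivial root of unity. The proviso cannot simply
be dropped (Example \ref{counter}). Nevertheless, for all the parameters
considered in \cite{EM}, including roots of unity, we show that every finite
dimensional irreducible representation is a composition factor of a Dunkl
monodromy, and that the equivalence holds outside an explicit locally finite
union of hyperplanes (Theorem \ref{roots}). For comparison, Conjecture 6.1
of \cite{EM} predicts, for these parameters, that the generic irreducible
representations come from Dunkl operators. We do not discuss the part of
that conjecture which concerns the center.

For Weyl groups, elliptic connections with values in the rational Cherednik
algebra of $W$ were constructed in \cite{CEE} (type $A$) and \cite{TY}. In
our terms they correspond to the trivial line bundle. The appearance of
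rational Dunkl operators in the poles of the elliptic ones was found in
\cite{EFMV}; see also \cite{ACL}. Much is known about representations of
$\cH_\tau(X,W)$ for Weyl groups, including comparisons with the rational
case \cite{Ch,VV,Ob,CR}, and in dimension one \cite{EOR}. For wreath
products a family of representations is given in \cite{EGO}. Our arguments
use neither a root system nor a presentation of the braid group, and to our
knowledge they give the first classification which covers all
crystallographic reflection groups. The main tools are Simpson's theorem on
semistable bundles \cite{Si} and, in the last section, a version of the
Fourier transform of Laumon \cite{La} and Rothstein \cite{Ro}.

\section{Preliminaries}

\subsection{Reflection hypertori and Hecke algebras}

Let $V$ be a complex vector space of dimension $n$, let $W\subset GL(V)$ be
a finite group preserving a lattice $\Gamma$ of rank $2n$, and let
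$X=V/\Gamma$. We regard linear forms ($V^*$) and antilinear forms ($V^\vee$)
also as constant differential forms of types $(1,0)$ and $(0,1)$.

A reflection hypertorus $H$ is a codimension one component of the fixed set
of an element of $W$. Its pointwise stabilizer $W_H$ is cyclic of order
$n_H$, with a generator $g_H$ of determinant $\zeta_H=e^{2\pi\ri/n_H}$. Let
$D$ be the union of these hypertori and $X_\reg=X\setminus D$. We write
$u_H$ for a local affine equation of $H$, $\delta_H$ for the current of
integration over $H$, and $\omega_H$ for the constant $(1,1)$-form in the
class $[H]$. Thus $\db(du_H/u_H)=2\pi\ri\,\delta_H$.

Representations of the braid group $\pi_1^{\rm orb}(X_\reg/W)$ are the same
as $W$-equivariant local systems on $X_\reg$. A small loop $T_H$ around the
image of $H$ acts on multivalued horizontal sections by continuation through
the angle $2\pi/n_H$, followed by $g_H^{-1}$. The Hecke algebra
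$\cH_\tau=\cH_\tau(X,W)$ is obtained from the group algebra of the braid
group by imposing the relations
\[
\prod_{m=1}^{n_H}(T_H-\zeta_H^me^{\tau_{H,m}})=0 .
\]
Here $\tau_{H,m}\in\bC$ depends only on $m$ and the orbit of $H$. Let
$\Rep\cH_\tau$ be the category of finite dimensional modules.

Every $\tau$ corresponds to a unique $W$-invariant function $C(H,g)$,
$g\in W_H$, by the formulas
\[
\tau_{H,m}=-\frac{2\pi\ri}{n_H}\kappa_{H,m},\qquad
\kappa_{H,m}=\sum_{j=0}^{n_H-1}C(H,g_H^j)\zeta_H^{-jm}.
\]
Note that we allow $g=1$. The number $C(H,1)$ is the average of the
$\kappa_{H,m}$, and it is zero in \cite{EM}. Put
\[
r_H=\sum_{g\in W_H}C(H,g)\,g .
\]
This element acts by $\kappa_{H,m}$ wherever $g_H$ acts by $\zeta_H^{-m}$.

\subsection{Semihomogeneous bundles}

A flat unitary bundle $\cF$ on $X$ is a sum of flat line bundles, and its
pullback to $V$ is trivialized by parallel sections. A section of $\cF$,
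possibly a distribution, has a Fourier expansion
$\varphi=\sum_\mu\varphi_\mu e^{\mu-\bar\mu}$, where $\mu$ runs over a
discrete subset of $V^\vee$ and $\varphi_\mu$ is parallel on $V$. We call
$\varphi_0$ the \emph{mean} of $\varphi$. It is a parallel section on $X$.
If $\varphi$ is locally integrable, the mean is the limit of the averages of
$\varphi$ over large boxes in $V$.

\begin{lemma}\label{fourier}
Let $a$ be a $(0,1)$-form whose components are nilpotent parallel
endomorphisms of $\cF$. If $(\db+a)\varphi$ is parallel, then so is
$\varphi$.
\end{lemma}

\begin{proof}
For $\mu\ne0$ we have $(\mu+a)\varphi_\mu=0$, and some component of $\mu+a$
is invertible.
\end{proof}

Let $\nu$ be a constant $(1,1)$-form with rational cohomology class. Let $E$
be a bundle with a connection $d_E=\partial_E+\db_E$ which preserves some
Hermitian metric and has scalar curvature $-2\pi\ri\,\nu$. Then $\End E$ is
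flat unitary. Denote its algebra of parallel sections by $\End^0E$.

\begin{definition}
A \emph{semihomogeneous bundle of slope $\nu$} is a holomorphic bundle of
the form $(E,\db_E+x)$, where $E$ is as above and
$x\in V^\vee\otimes\End^0E$ has commuting nilpotent components.
\end{definition}

These are the bundles studied by Mukai \cite{Mu1}. By Lemma \ref{fourier}, a
holomorphic map between two such bundles of the same slope is parallel and
intertwines the forms $x$. Hence $d_E$ and $x$ are determined by the
holomorphic bundle, they are invariant under any $W$-equivariant structure
on it, and direct summands are again semihomogeneous.

Degrees and semistability will refer to a $W$-invariant flat K\"ahler
metric. We use the following theorem: \emph{a semistable vector bundle with
$c_1=\ch_2=0$ on a compact K\"ahler manifold is an iterated extension of
flat unitary bundles.} See \cite[Theorem 2]{Si} for projective manifolds and
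\cite{NZ} in general. It has the following standard consequence.

\begin{proposition}\label{semi}
A semistable vector bundle $M$ of rank $r$ on $X$ with $c_1(M)=r\nu$ and
$\ch_2(M)=r\nu^2/2$ is semihomogeneous of slope $\nu$.
\end{proposition}

\begin{proof}
If $\nu=0$, it suffices to see that an extension of semihomogeneous bundles
of slope $0$ is semihomogeneous (cf.\ \cite{Ma}). In the Dolbeault complex
of their $\Hom$ bundle, the nonzero Fourier modes form an acyclic
subcomplex. So the extension class is represented by a parallel form, which
we take as the off-diagonal block of $x$.

In general, let $\pi:X\to X$ be multiplication by a positive integer such
that $\pi^*\nu$ is integral, and let $\Lambda$ be a Hermitian line bundle of
curvature $-2\pi\ri\,\pi^*\nu$. The first case applies to
$\pi^*M\otimes\Lambda^{-1}$. Therefore $\pi_*\pi^*M$ is semihomogeneous of
slope $\nu$, and so is its direct summand $M$.
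\end{proof}

\subsection{Connections with prescribed residues}

Let $M$ be a $W$-equivariant reflexive coherent sheaf on $X$. A
\emph{$C$-connection} on $M$ is a $W$-invariant holomorphic connection
$\nabla$ on $M|_{X_\reg}$ such that for every $z\in X$ the Dunkl--Opdam
operators
\begin{equation}\label{DO}
D_v=\nabla_v-\sum_{H\ni z}\frac{du_H(v)}{u_H}\,r_H,\qquad v\in V,
\end{equation}
preserve the stalk $M_z$. By reflexivity this may be checked outside
codimension two. There it says that $\nabla$ has a logarithmic pole along
each $H$, whose residue is the action of $r_H$ on $M|_H$.

\section{Construction of the operators}

In this section and the next, $\nu$ is $W$-invariant and $(E,\db_E+x)$ is a
$W$-equivariant semihomogeneous bundle of slope $\nu$. Brackets of forms are
graded commutators.

\subsection{The forms $F_H$}

The element $r_H$ defines a parallel section of $(\End E)|_H$. Its component
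in the maximal trivial summand of the flat bundle $\End E$ is an element
$r_H^0\in\End^0E$.

\begin{lemma}\label{forms}
There is a unique locally integrable $(1,0)$-form $F_H$ with values in
$\End E$ and with mean zero, such that
\begin{equation}\label{dbar}
[\db_E+x,F_H]=2\pi\ri\,(r_H\delta_H-r_H^0\omega_H).
\end{equation}
In a parallel frame of $\End E$ on $V$ it has the form $\varphi(u_H)du_H$.
It is smooth off $H$. Near any point of $H$ it differs by a smooth form from
$A\,du_H/u_H$, where $A$ is a holomorphic endomorphism equal to $r_H$ on
$H$.
\end{lemma}

\begin{proof}
Uniqueness follows from Lemma \ref{fourier}. Scale $u=u_H$ so that it
identifies the quotient of $X$ by the subtorus parallel to $H$ with
$\bC/(\bZ+\sigma\bZ)$, ${\rm Im}\,\sigma>0$. Let $\theta$ be the odd Jacobi
theta function. The form
\begin{equation}\label{kron}
k(a)=e^{a(u-\bar u)}\frac{\theta'(0)\theta(u+b)}{\theta(u)\theta(b)}\,du,
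\qquad b=\frac{a\,{\rm Im}\,\sigma}{\pi},
\end{equation}
is doubly periodic and satisfies $(\db+a\,d\bar u)k(a)=2\pi\ri\,\delta_H$.
It is holomorphic in $a$ as long as $\db+a\,d\bar u$ defines a nontrivial
line bundle. Its polar part at $a=0$ is $du/b$, and
$a\,d\bar u\wedge du/b=2\pi\ri\,\omega_H$. In particular, $du/b$ is the mean
of $k(a)$.

Decompose $\End E$ into flat line bundles. A summand in which $r_H$ has a
nonzero component is trivial on $H$. So we may identify it with the trivial
bundle with connection $d+a_0d\bar u-\bar a_0du$, in such a way that the
component of $r_H$ is $1$. If the summand is nontrivial, assign to it the
form $k(a_0+a)$. Otherwise take $a_0=0$ and assign to it $k(a)-du/b$. The
sum $f(a)$ of these forms is holomorphic near $a=0$, has mean zero, and
satisfies
\[
(\db_E+a\,d\bar u)f(a)=2\pi\ri\,(r_H\delta_H-r_H^0\omega_H).
\]
Near $H$, the form $f(a)-e^{-a\bar u}r_H\,du/u$ is smooth, where $r_H$ is
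extended as a local parallel section.

Write $x=x_1d\bar u+x'$, where $x'\in(V^\vee)^{W_H}\otimes\End^0E$. Since
$x$ is invariant, the components of $x'$ commute with $r_H$, and hence with
$r_H^0$. They also commute with $f(a)$, because for small $a\neq0$ the
operator $\db_E+a\,d\bar u$ on $\End E$ is injective. We now obtain $F_H$ by
substituting the nilpotent operator $\ad x_1$ for $a$ in the Taylor series
of $f$. The last assertion holds with $A=e^{-\bar u\ad x_1}r_H$.
\end{proof}

\subsection{Elliptic Dunkl operators}

\begin{definition}
Let $y\in(V^*\otimes\End^0E)^W$. The \emph{elliptic Dunkl operators} of
$(E,x,y)$ are the components $\nabla^y_v$, $v\in V$, of
\[
\nabla^y=\partial_E+y+\sum_HF_H .
\]
\end{definition}

They act on smooth sections of $E$ over $X_\reg$. By the uniqueness in Lemma
\ref{forms}, $\nabla^y$ is $W$-invariant.

\begin{remark}\label{old}
Suppose that all $C(H,1)$ vanish and $\cL$ is a flat line bundle with
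trivial stabilizer. Take $E=\bigoplus_w(\cL^*)^w$. Then $x=0$, $r_H^0=0$,
and $y$ amounts to a flat holomorphic connection on $\cL$. In this case
$\nabla^y$ is the connection of \cite[Section 5]{EM}. Invariant sections of
$E$ are the same as sections of $\cL^*$, and on them the $\nabla_v^y$ act as
the operators of \cite[Definition 3.1]{EM} for $\cL^*$, with parameters
$-C(H,g^{-1})$. So Theorem \ref{commu} below contains
\cite[Theorem 4.1]{EM}.
\end{remark}

\section{The commutativity theorem}

\subsection{The Cherednik algebra of a stabilizer}

Consider the equation
\begin{equation}\label{rel}
x\wedge y+y\wedge x=2\pi\ri\Bigl(\nu+\sum_Hr_H^0\,\omega_H\Bigr).
\end{equation}
We call $(E,x,y)$ a \emph{Dunkl datum} of slope $\nu$ if \eqref{rel} holds
and the components of $y$ commute. Morphisms of Dunkl data are equivariant
parallel maps commuting with $x$ and $y$. Let us describe this category
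algebraically.

Let $Y_\nu$ be the set of isomorphism classes of irreducible unitary
connections $\cE$ of curvature $-2\pi\ri\,\nu$. Thus $Y_0=\Pic^0(X)$. In
general $\Hom(\cE,\cE')$ is a sum of flat line bundles, so $\Pic^0(X)$ acts
on $Y_\nu$ transitively, with finite stabilizer. Let $W_\cE\subset W$ be the
stabilizer of $\cE$. Choose parallel unitary lifts $\tilde g$ to $\cE$ of
the elements $g\in W_\cE$, with $\tilde1=1$. They form a projective action,
with some cocycle $\psi$. For $g\in W_H\cap W_\cE$ set
\[
\varepsilon_\cE(H,g)=\tr(\tilde g,\cE|_H)/\rk\cE\ \in\bC .
\]

Define $A_\cE$ to be the algebra generated by the group algebra of $W_\cE$
twisted by $\psi^{-1}$, and by the components of $W_\cE$-invariant elements
$x\in V^\vee\otimes A_\cE$ and $y\in V^*\otimes A_\cE$, with the relations
$x\wedge x=y\wedge y=0$ and
\[
x\wedge y+y\wedge x=2\pi\ri\Bigl(\nu+\sum_H\ \sum_{g\in W_H\cap W_\cE}
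C(H,g)\,\varepsilon_\cE(H,g)\,\omega_H\,g\Bigr).
\]
This is a rational Cherednik algebra \cite{EG} of $W_\cE$, twisted by a
cocycle as in \cite{Chm}. The role of the Planck constant is played by the
form
\[
\hbar=\nu+\sum_HC(H,1)\,\omega_H .
\]
If $\cE$ is a line bundle, we choose lifts which act trivially on the fiber
at $0$, and then there is no twist.

Let $\Nil(A_\cE)$ be the category of finite dimensional $A_\cE$-modules on
which the components of $x$ are nilpotent. Write
$E=\bigoplus_\cE\cE\otimes N_\cE$. Then $\End^0E=\bigoplus\End N_\cE$, and
the projection onto the trivial summand of $\End E$ is the normalized
partial trace of the diagonal blocks. So \eqref{rel} is the last relation of
$A_\cE$ on each $N_\cE$. Since $W$ permutes the summands of $E$, the
category of Dunkl data of slope $\nu$ is
\[
{\mathcal C}_\nu=\bigoplus_{\cE\in Y_\nu/W}\Nil(A_\cE).
\]

\subsection{The commutativity theorem}

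\begin{theorem}\label{commu}
Let $C$ be arbitrary.

{\rm(i)} The operators $\nabla^y_v$ preserve holomorphic sections over
$X_\reg$ if and only if \eqref{rel} holds.

{\rm(ii)} In this case $\nabla^y$ is a $C$-connection, and
\[
[\nabla^y_v,\nabla^y_{v'}]=[y_v,y_{v'}].
\]

{\rm(iii)} Every $C$-connection on $(E,\db_E+x)$ equals $\nabla^y$ for a
unique $y$.

Consequently, ${\mathcal C}_\nu$ is equivalent to the category of
equivariant semihomogeneous bundles of slope $\nu$ with a flat
$C$-connection.
\end{theorem}

\begin{proof}
We have $[\db_E,\partial_E]=-2\pi\ri\,\nu$. Together with \eqref{dbar}, this
gives on $X_\reg$
\begin{equation}\label{mixed}
[\db_E+x,\nabla^y]=x\wedge y+y\wedge x
-2\pi\ri\Bigl(\nu+\sum_Hr_H^0\omega_H\Bigr),
\end{equation}
which proves (i). If \eqref{rel} holds, then $\nabla^y$ is a $C$-connection
by the last assertion of Lemma \ref{forms}.

We claim that the curvature $R$ of a $C$-connection has no poles. Near a
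generic point of $H$, take a $W_H$-equivariant holomorphic trivialization
and coordinates $u=u_H,z_2,\dots,z_n$ with $z_i$ invariant. Write the
connection as $d+A\,du/u+\sum B_idz_i$. The only coefficients of $R$ which
may be singular are
\[
u^{-1}\bigl([A,B_i]-\partial A/\partial z_i\bigr)+\partial B_i/\partial u .
\]
On $H$, the matrix $A=r_H$ is constant, and $B_i$ commutes with $W_H$. So
these coefficients are regular, and the claim follows from Hartogs' theorem.

By Lemma \ref{fourier}, the curvature of $\nabla^y$ is therefore parallel,
and so it is equal to its mean. Since $\partial_EF_H=0$ off $H$, we have
\[
R=y\wedge y+\sum_H[y,F_H]+\sum_{H,H'}F_H\wedge F_{H'} .
\]
The terms $[y,F_H]$ have mean zero. If $H$ and $H'$ are parallel, then
$F_H\wedge F_{H'}=0$. Otherwise $F_H$ and $F_{H'}$ depend on two independent
coordinates $u_H$ and $u_{H'}$. Their product is then locally integrable,
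and by Fubini's theorem its mean is the product of the means, which is zero.
Thus $R=y\wedge y$, and (ii) is proved.

Let $\nabla$ be any $C$-connection. By Lemma \ref{forms}, the form
$B=\nabla-\nabla^0$ is smooth on $X$. By \eqref{mixed}, $[\db_E+x,B]$ is
parallel. Hence $B$ is parallel by Lemma \ref{fourier}, and we must take
$y=B$. This proves (iii).

Finally, an equivariant holomorphic map between two of our bundles is
parallel and commutes with $x$ and the $r_H$. By \eqref{dbar} and Lemma
\ref{fourier}, it commutes with the $F_H$. So it is horizontal exactly when
it commutes with $y$.
\end{proof}

\section{Monodromy and representations of Hecke algebras}

\subsection{Lattices}

By a \emph{lattice} we now mean an equivariant reflexive coherent sheaf on
$X$ with a flat $C$-connection. Its monodromy on $X_\reg$ is a
representation of $\cH_\tau$. If $C(H,1)=0$, this is the local statement
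from \cite{E} used in \cite[Section 6.2]{EM}. In general one subtracts
$C(H,1)du_H/u_H$ from the connection near $H$, which only rescales $T_H$.
Thus Theorem \ref{commu} provides an exact functor
\[
\Mon:{\mathcal C}_\nu\to\Rep\cH_\tau .
\]

\begin{lemma}\label{exist}
Every object of $\Rep\cH_\tau$ is the monodromy of a lattice.
\end{lemma}

\begin{proof}
We first extend the flat bundle across a smooth point of $D$, lying on $H$.
Consider the generalized eigenspace of $T_H$ with eigenvalue $\lambda$ in
the space of multivalued horizontal sections. Let $m_1,\dots,m_k$ be the
indices $m$ with $\zeta_H^me^{\tau_{H,m}}=\lambda$. The numbers
$\kappa_i=\kappa_{H,m_i}$ differ by nonzero integers, and we order them so
that $\kappa_{i+1}-\kappa_i>0$. On this eigenspace
$T_H=\lambda\exp(-2\pi\ri\,{\mathfrak n}/n_H)$, where ${\mathfrak n}^k=0$.
Take the extension generated, for all $\lambda$, by the sections
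\[
\tilde s=u_H^{\kappa_i+{\mathfrak n}}s,\qquad s\in\ker{\mathfrak n}^i,
\quad 1\le i\le k.
\]
These are single valued, and $g_H\tilde s=\zeta_H^{-m_i}\tilde s$. A basis
adapted to the kernels gives a frame. In this frame the connection is
logarithmic, and its residue multiplies $\tilde s$ by $\kappa_i$, since
${\mathfrak n}s\in\ker{\mathfrak n}^{i-1}$. So the residue is $r_H$. The
construction is canonical, and gives an equivariant bundle $M^\circ$ with a
$C$-connection on $X\setminus{\rm Sing}\,D$.

Take Deligne's canonical extension \cite{De} on a log resolution of $(X,D)$,
and let $M_0$ be the double dual of its direct image. This is an equivariant
reflexive coherent sheaf, and for large $l$ we have
$M_0(-lD)\subset M^\circ\subset M_0(lD)$ off ${\rm Sing}\,D$. Modulo an
invariant coherent subsheaf, the operators \eqref{DO} on this subsheaf are
$\cO_X$-linear and independent of $z$. So adjoining their values produces
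another invariant coherent subsheaf. Starting from $M_0(-lD)$, we get an
increasing chain. It lies in $M^\circ$ off ${\rm Sing}\,D$, hence in
$M_0(lD)$ everywhere, and therefore it stabilizes. The double dual of its
union is the required lattice.
\end{proof}

We record three properties of a lattice $M$.

(a) Let $M_{H,m}$ be the $\zeta_H^{-m}$-eigensheaf of $g_H$ in $M|_H$. The
residue theorem for the line bundle $\det M$ gives
\begin{equation}\label{c1}
c_1(M)=-\sum_{H,m}\kappa_{H,m}\,\rk(M_{H,m})\,[H].
\end{equation}

(b) Let $M'\subset M$ be a saturated $W$-invariant subsheaf. Since the $r_H$
preserve $M'$, formula \eqref{DO} shows that $\nabla$ induces an
$\cO_X$-linear map $M'\to(M/M')\otimes V^*$ without poles. If this map
vanishes, then $M'$ and $(M/M')^{**}$ are lattices.

(c) The singularities are regular. So a morphism between the monodromies of
two lattices is a meromorphic map of sheaves, with poles on $D$. In
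particular, by Lemma \ref{exist} and (b), every subrepresentation of the
monodromy of $M$ comes from a saturated sublattice.

\begin{lemma}\label{unique}
Suppose that $c_1(M)/\rk M$ is the same for all nonzero lattices. Then all
lattices are semistable, and monodromy is an equivalence from the category
of lattices to $\Rep\cH_\tau$.
\end{lemma}

\begin{proof}
The first step $M'$ of the Harder--Narasimhan filtration of $M$ is
$W$-invariant, and $\Hom(M',M/M')=0$. By (b) it is a lattice. So it has the
same slope as $M$, and $M'=M$.

Let $\varphi:M_1\to M_2(lD)$ come from a morphism of monodromies. Then
$M'=\varphi^{-1}(M_2)$ is a lattice which agrees with $M_1$ on $X_\reg$.
Since $c_1(M')=c_1(M_1)$, the two agree outside codimension two, and so
everywhere. Thus $\varphi$ has no poles. It remains to apply Lemma
\ref{exist}.
\end{proof}

\subsection{The equivalence theorem}

Assume that the numbers $e^{\tau_{H,m}-\tau_{H,m'}}$ generate a torsion free
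subgroup of $\bC^*$. This subgroup is free, so it admits a logarithm which
is a homomorphism. Change the $\tau_{H,m}$ by multiples of $2\pi\ri$ so that
the differences $\tau_{H,m}-\tau_{H,m'}$ are values of this logarithm. This
does not affect $\cH_\tau$. Now $1$ is not in the $\bQ$-span of the
differences $\kappa_{H,m}-\kappa_{H,m'}$. Equivalently, there is a
$\bQ$-linear map $\ell:\bC\to\bQ$ such that
\begin{equation}\label{ell}
\ell(1)=1,\qquad \ell(\kappa_{H,m})=\ell(C(H,1))\quad\text{for all }H,m.
\end{equation}
The following is our main result.

\begin{theorem}\label{main}
Suppose that \eqref{ell} holds, and put $\nu=-\sum_H\ell(C(H,1))\,\omega_H$.
Then the monodromy of elliptic Dunkl operators is an equivalence of
categories
\[
\Mon:\bigoplus_{\cE\in Y_\nu/W}\Nil(A_\cE)\ \longrightarrow\
\Rep\cH_\tau(X,W).
\]
\end{theorem}

\begin{proof}
Apply $\ell$ to \eqref{c1}, viewed as an identity in
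$\bC\otimes_\bQ H^2(X,\bQ)$. We get $c_1(M)=\rk(M)\nu$ for every lattice. By
Lemma \ref{unique} and Theorem \ref{commu}, the theorem is thus reduced to
the next lemma.
\end{proof}

\begin{lemma}\label{key}
If \eqref{ell} holds, every lattice $M$ is a semihomogeneous bundle of slope
$\nu$.
\end{lemma}

\begin{proof}
We first show that $M$ is locally free at any point $z$. Let $W_z$ be the
stabilizer of $z$, and let $z_i$ be affine coordinates centered at $z$. The
operators \eqref{DO} commute by \cite{DO}. (The terms with $g=1$ add up to a
closed $W_z$-invariant form, so they do not affect this.) Hence the
completion of $M_z$ is a module over a rational Cherednik algebra of $W_z$
with Planck constant $1$, and it is finitely generated over
$\bC[[z_1,\dots,z_n]]$. By \cite[Theorem 2.3]{BE} (see also \cite{E}), such
a module is the completion of a module $Q$ from category $\cO$.

The rest of the local argument is standard, cf.\ \cite{GGOR}. The module $Q$
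is graded by the generalized eigenvalues of the Euler element
$\sum z_iD_i+r_z$, where $r_z=\sum_{H\ni z}r_H$ is central in $\bC W_z$. A
lowest weight of any module in category $\cO$ is the scalar by which $r_z$
acts in some irreducible representation of $W_z$. Computing this scalar by
taking the trace, we see that its image under $\ell$ is
$\sum_{H\ni z}\ell(C(H,1))$. So two lowest weights never differ by a nonzero
integer. We may assume that the weights of $Q$ lie in one coset of $\bZ$.
Let $Q_0$ be its lowest weight space. The kernel and the cokernel of the map
$\bC[z_1,\dots,z_n]\otimes Q_0\to Q$ from the standard module must vanish,
since otherwise they would have larger lowest weights. Thus $Q$ is free, and
so is $M_z$.

Next we compute $\ch_2(M)$ from the residues, as in \cite[Appendix B]{EV}.
Take the Chern connection of an invariant Hermitian metric on $M$, with
$(1,0)$-part $\partial_M$ and curvature $\Theta$. The form
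$\beta=\nabla-\partial_M$ has logarithmic poles, and as currents
\[
\db\beta=2\pi\ri\sum_Hr_H\delta_H-\Theta .
\]
Multiply by the $\db$-closed form $\Theta$ and take the trace. On $H$ the
Chern connection preserves the bundles $M_{H,m}$. So, writing $i_H$ for the
embedding of $H$, we obtain
\[
2\ch_2(M)=-\sum_{H,m}\kappa_{H,m}\,i_{H*}c_1(M_{H,m}).
\]
This relation is linear in $\kappa$, and the cohomology classes in it are
rational. Applying $\ell$, we find
\[
2\ch_2(M)=-\sum_H\ell(C(H,1))\,[H]\,c_1(M)=\rk(M)\,\nu^2 .
\]
Since $M$ is semistable by Lemma \ref{unique}, Proposition \ref{semi}
finishes the proof.
\end{proof}

\begin{corollary}\label{class}
Under the assumptions of Theorem \ref{main}, the finite dimensional
irreducible representations of $\cH_\tau$ correspond bijectively to pairs
$(\cE,S)$, where $\cE\in Y_\nu/W$ and $S$ is a simple object of
$\Nil(A_\cE)$. The representation attached to $(\cE,S)$ has dimension
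$[W:W_\cE]\cdot\rk\cE\cdot\dim S$.
\end{corollary}

\begin{example}
Suppose in addition that all $C(H,1)$ vanish. Then $\nu=0$, and for a line
bundle $\cL$ with trivial stabilizer, $A_\cL$ is a polynomial ring. By
Remark \ref{old}, \emph{every} representation $\pi_{\cL,\nabla}$ of
\cite{EM} is irreducible, and two of them are isomorphic only if the pairs
$(\cL,\nabla)$ are conjugate under $W$. All other finite dimensional
irreducible representations come from Cherednik algebras of nontrivial
stabilizers, with $\hbar=0$.
\end{example}

\begin{example}
Assume \eqref{ell}, and let $V$ be an irreducible $W$-module. If the class
$\sum_HC(H,1)[H]$ is rational, then $\hbar=0$. The bundles $\cE$ with
trivial stabilizer then give a $2n$-parameter family of irreducible
representations of dimension $|W|\rk\cE$. Otherwise $\hbar$ is a nonzero
multiple of the K\"ahler form. A nonzero $W_\cE$-invariant vector then gives
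a Weyl subalgebra of $A_\cE$. So only the finitely many $\cE$ with
$V^{W_\cE}=0$ can contribute.
\end{example}

\section{Roots of unity}

In this section we assume, as in \cite{EM}, that $C(H,1)=0$ for all $H$, but
we do not assume \eqref{ell}. We take $\nu=0$ and write $Y=\Pic^0(X)$.

\begin{theorem}\label{roots}
{\rm(i)} Every finite dimensional irreducible representation of $\cH_\tau$
is a composition factor of $\Mon(S)$ for a simple object $S$ of
${\mathcal C}_0$. In particular, its dimension is at most $|W|$.

{\rm(ii)} Suppose that none of the classes
$\sum_{H,m}a_{H,m}\kappa_{H,m}[H]$, with integers $0\le a_{H,m}\le|W|$, is a
nonzero element of $H^2(X,\bZ)$. Then
$\Mon:{\mathcal C}_0\to\Rep\cH_\tau$ is an equivalence.
\end{theorem}

The hypothesis of (ii) holds outside a locally finite union of affine
hyperplanes which do not pass through $C=0$. For instance, if the hypertori
form one orbit and $n_H=2$, it excludes only finitely many Hecke algebras.

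\subsection{The universal connection}

Let $\cP$ be the normalized Poincar\'e bundle on $X\times Y$, with the
diagonal action of $W$. In a small chart centered at $L\in Y$, it is the
family $(L,\db_L+x)$, $x\in V^\vee$. The flat holomorphic connections on
members of this family are $\partial_L+p$, $p\in V^*$. A change of the
center $L$ shifts $x$ and $p$ by constants. So the algebras $\cO_Y[p]$ glue
to a sheaf on $Y$, and $\partial+p$ does not depend on the chart.

For a reflection $g$ and a point $\xi\in Y$ with $g\xi\ne\xi$, let
\[
\Phi_g(\xi):\cP_{g^{-1}\xi}\to\cP_\xi\otimes V^*
\]
be the meromorphic map with logarithmic poles on the components $H$ of $X^g$
and residues $C(H,g)g$. If $g\in W_L$, then by \eqref{kron} its polar part
with respect to $x$ in the chart at $L$ is
\[
\alpha_g(x)=2\pi\ri\sum_{H\subset X^g}C(H,g)\,\varepsilon_L(H,g)\,
\frac{\omega_H}{x-g^{-1}x}
\]
(for trivial $L$ this is computed in \cite{EFMV}). Here $\omega_H/\eta$ is
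the $(1,0)$-form with $\eta\wedge(\omega_H/\eta)=\omega_H$. Put $\alpha_g=0$
for $g\notin W_L$.

Inside the localization of $W\ltimes\cO_Y[p]$, consider the sheaf of
algebras $\cA$ on $Y/W$ generated by $\cO_Y$, $W$ and, in each chart, the
components of
\[
y=p+\sum_g\alpha_g(x)\,g .
\]
Up to regular terms, $y$ does not depend on the chart. Its components are
the classical Dunkl operators, which realize $A_L$ faithfully \cite{EG}.
This has two consequences. First, the $\cA$-modules of finite length over
$\cO_Y$ are the objects of ${\mathcal C}_0$. Second, $A_L$ embeds in
matrices of size $|W_L|$ over a commutative ring. By the Amitsur--Levitzki
theorem its simple modules have dimension at most $|W_L|$, so simple Dunkl
data have rank at most $|W|$.

Now consider the invariant connection along $X_\reg$
\begin{equation}\label{univ}
\partial+p+\sum_g\Phi_g\,g=\partial+y+\sum_g(\Phi_g-\alpha_g)\,g .
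\end{equation}
The left side shows that it is holomorphic and flat, by Remark \ref{old} and
Theorem \ref{commu} applied to generic $\xi$. The right side shows that its
coefficients lie in $\cA$. Hence for every $\cA$-module $N$ it defines a
flat connection along $X_\reg$ on $\cP\otimes N$, which is linear over
$\cO_{Y/W}$. If $N$ has finite length, this is the connection $\nabla^y$, by
the construction of the forms $F_H$.

Suppose that $N$ is coherent over $\cO_Y$, and fix $z_0\in X_\reg$. A
coherent sheaf with a flat relative connection is locally pulled back from
the base \cite[Th\'eor\`eme I.2.23]{De}. Therefore the braid group acts on
the coherent sheaf $\cF_N=\cP|_{z_0\times Y}\otimes N$ on $Y/W$. Let $B_N$
be the span of its image in $\End\cF_N$. Since $Y/W$ is compact, this is a
finite dimensional algebra. The $i$-th direct image of $\cP\otimes N$ on
$X_\reg$ is a flat bundle, whose monodromy is the $B_N$-module
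$H^i(Y,\cF_N)$.

\subsection{Proof of Theorem \ref{roots}}

The proof rests on the following form of Fourier inversion.

\begin{lemma}\label{inversion}
For every $\rho\in\Rep\cH_\tau$ there are $\cO_Y$-coherent $\cA$-modules
$N^0,\dots,N^n$ and a spectral sequence of representations of the braid
group, with $E_2^{ij}=H^i(Y,\cF_{N^j})$, which converges to $\rho$ placed in
degree $n$.
\end{lemma}

Let us deduce the theorem. If $\rho$ is irreducible, the lemma shows that it
is a simple $B_N$-module for some $N=N^j$. For an ideal
$J\subset\cO_{Y/W}$ of finite colength, we have
$\Gamma(\cF_N/J\cF_N)=\Mon(N/JN)$. By Krull's intersection theorem and the
finite dimensionality of $B_N$, this $B_N$-module is faithful for a suitable
$J$. A faithful module contains every simple module as a composition factor.
Since $\Mon$ is exact, (i) follows.

Now assume the hypothesis of (ii). By (i) and \eqref{c1}, a lattice with
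irreducible monodromy has $c_1=0$. By properties (b) and (c) and induction,
the same holds for all lattices. So by Lemma \ref{unique} each
representation has a unique lattice, and $\Mon$ is fully faithful.

We claim that an $\cO_Y$-coherent $\cA$-module $N$ has finite support. Let
${\mathfrak m}$ be the ideal of a point of its support in $Y/W$, and let $E$
be the bundle of $N/{\mathfrak m}N$. It has a filtration by subbundles $E_i$
whose quotients $L_i$ are line bundles from the corresponding orbit in $Y$.
Choose a simple $B_N$-submodule of $\Mon(N/{\mathfrak m}N)$, and let
$M\subset E$ be its saturated lattice. The quotients of the filtration
$M\cap E_i$ embed in the $L_i$, and their degrees add up to zero. So they
all have degree zero. The first nonzero $M\cap E_i$ is reflexive of rank
one, and hence isomorphic to $L_i$. On the other hand, by Lemma
\ref{fourier}, $M$ contains no flat line bundle from another orbit.
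Therefore different points of the support give nonisomorphic simple
$B_N$-modules, and the claim follows.

Thus $E_2^{ij}=0$ for $i>0$ in Lemma \ref{inversion}, and
$\rho\cong\Mon(N^n)$ for every $\rho$. This proves (ii).

\begin{proof}[Proof of Lemma \ref{inversion}]
Let $M$ be a lattice with monodromy $\rho$. Consider the reflexive sheaf
\[
\cK=\cP^{-1}\otimes(M\boxtimes\Omega_Y^n)
\]
with the diagonal action of $W$, and regard it as a sheaf on
$X/W\times Y/W$. Write this action as $g=g_Yg_X$, where $g_X$ is the
transport along $X$ from $\cP_\xi^{-1}\otimes M$ to
$\cP_{g\xi}^{-1}\otimes M$. Let $p$ act on meromorphic sections of $\cK$ by
\[
p=\nabla-\sum_g\Phi_g(g\xi)^{t}\,g_X .
\]
Here $t$ denotes the transpose, and in the chart at $L$ the connection
$\nabla$ is the tensor product of $\partial_{L^{-1}}$ and the connection of
$M$. The components of $p$ are the operators of \cite{EM} for the line
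bundle $\cP_\xi^{-1}$, with coefficients in $M$. They commute, are
$\cO_Y$-linear and $W$-equivariant, and transform correctly under a change
of chart. So $\cA$ acts on meromorphic sections of $\cK$.

Let us check that $y$ preserves $\cK$. If $\xi$ is fixed by no reflection,
this follows from \eqref{DO}. Over $X_\reg$, the terms of $y$ which are
singular in $x$ are
\begin{equation}\label{cancel}
\alpha_g(x)g_Yg_X-\alpha_g(gx)g_X=(g_Y-1)\,\alpha_g(gx)\,g_X,
\qquad g\in W_L .
\end{equation}
The residue of an $n$-form with a simple pole on the mirror of $g$ is
$g$-invariant. Hence $g_Y-1$ removes the pole, and \eqref{cancel} is
regular. The remaining points have codimension two, so $y$ preserves $\cK$.
Let $N^j$ be the $j$-th direct image of $\cK$ on $Y$. It is an $\cA$-module,
and it is coherent by Grauert's theorem.

Introduce a second point $z'\in X_\reg$. The sheaf
$\cP(z',\xi)\otimes\cK(z,\xi)$ on $X_\reg\times X/W\times Y/W$ carries the
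connection \eqref{univ} in the variable $z'$. We compute its direct image on
the first factor in two ways. Integrating first over $z$, we get the sheaves
$\cP\otimes N^j$ with the connection \eqref{univ}. So the Leray spectral
sequence has the stated $E_2$ term.

Now integrate first over $\xi$. We have
$\cP(z',\xi)\otimes\cP^{-1}(z,\xi)=\cP(z'-z,\xi)$. By Mukai's theorem
(\cite{Mu2}; see \cite{BBP} for nonalgebraic tori), the derived direct image
of $\cP\otimes\Omega^n_Y$ on $X$ is the skyscraper sheaf at $0$ placed in
degree $n$. Its fiber is $H^n(Y,\Omega_Y^n)=\bC$, on which $W$ acts
trivially. So we obtain the equivariant sheaf $M$ on the diagonal $z=z'$, in
degree $n$. To find its connection we may assume that $z\in X_\reg$. There
\eqref{univ} reads
\[
(\partial_{z'}+\nabla_z)+\sum_g
\bigl(\Phi_g(z',\xi)\,g_Y-\Phi_g(z,g\xi)^t\bigr)g_X .
\]
By \eqref{cancel}, each term of the sum is regular in $\xi$, and so acts on
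the direct image. It takes sections supported at $z=z'$ to sections
supported at $z=gz'\neq z'$. Hence it acts by zero. The first term is
differentiation with $z'-z$ fixed, and it induces the original connection of
$M$. Thus the spectral sequence converges to $\rho$.
\end{proof}

\begin{example}\label{counter}
The functor $\Mon$ is not always an equivalence. Let $X$ be an elliptic
curve and $W=\{\pm1\}$, with fixed points $H_1,\dots,H_4$. Choose
$k_i=C(H_i,-1)$ so that $\sum k_i=2$ and no sum $\sum\pm k_i$ vanishes. The
group $W$ acts trivially on the four special fibers of $\cO(-2H_1)$. This
bundle has degree $-2$, so it carries a logarithmic connection with residues
$k_i$, which can be made invariant by averaging. We get a one-dimensional
representation of $\cH_\tau$. But by \eqref{c1} there is no Dunkl datum of
rank one and slope zero. So composition factors are needed in Theorem
\ref{roots}(i).
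\end{example}

Two questions are left open. We have not determined the composition factors
of $\Mon(S)$ at the parameters excluded in Theorem \ref{roots}(ii). We also
have no classification when the ratios $e^{\tau_{H,m}-\tau_{H,m'}}$ generate
a group with torsion and, at the same time, some $\sum_m\tau_{H,m}$ is
nonzero. Theorem \ref{commu} holds in both cases.

\end{document}
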